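\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rope}{\mathcal{R}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\g}{\gamma}
\newcommand{\Cia}{C^1_{\mathrm{ia}}}
\newcommand{\Ciaa}{C^{1,1}_{\mathrm{ia}}}
\DeclareMathOperator{\dist}{dist}

\title[Gamma-convergence on biarc curves]{A short proof of Gamma-convergence
for discrete tangent-point energies on biarc curves}
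\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagemann and von der Mosel showed that discrete tangent-point energies on biarc
curves $\Gamma$-converge in the $C^1$-topology to the tangent-point energy
$\TP_q$ for $q>2$ and, suitably normalized, to ropelength. We give a short,
self-contained proof of both theorems. Up to a dilation, our recovery sequence
interpolates the given $C^1$-curve itself, at nodes selected by averaging. No
smoothing and no fractional Sobolev spaces are needed. The argument works for
every $q>0$, including the scale-invariant exponent $q=2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $L>0$ and put $\T:=\R/L\Z$. Let $\Cia$ be the set of injective, arclength
parametrized $C^1$-curves $\g:\T\to\R^3$, and let $\Ciaa$ consist of those with
Lipschitz derivative. Both sets carry the $C^1$-distance. The
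\emph{ropelength} and the \emph{thickness} \cite{GM} of $\g\in\Cia$ are
\[
\rope(\g):=\frac{L}{\triangle[\g]}\in(0,\infty],\qquad
\triangle[\g]:=\inf_{s\neq t\neq\tau\neq s}R(\g(s),\g(t),\g(\tau)),
\]
where $R$ is the circumradius, taken to be infinite for collinear points.

When two of the three points merge, $1/R$ becomes the inverse tangent-point
radius
\begin{equation}\label{eq:kernel}
k_\g(s,t):=\frac{2\dist\big(\g(s),\g(t)+\R\g'(t)\big)}{|\g(s)-\g(t)|^2}
=\frac{2\,|(\g(s)-\g(t))\times\g'(t)|}{|\g(s)-\g(t)|^2},\quad s\neq t.
\end{equation}
This function is continuous off the diagonal of $\T^2$, but it may be unbounded
near the diagonal. Its powers define the \emph{tangent-point energies}
\[
\TP_q(\g):=\iint_{\T^2}k_\g(s,t)^q\,ds\,dt\in[0,\infty],\qquad q>0.
\]
For $q>2$ their self-avoidance and regularizing properties are established in
\cite{SvdM}, and Blatt \cite{Bl13} identified $W^{2-1/q,q}$ as their energy
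space. For their use in computations see, e.g., \cite{YSC}.

Lagemann and von der Mosel \cite{LvdM} discretize $\TP_q$ as follows. A
\emph{biarc} consists of two circular arcs joined with a common oriented tangent,
where straight segments count as arcs. Let $\B_n$ be the class of closed,
arclength parametrized $C^1$-curves $\beta:\T\to\R^3$ made of $n$ biarcs
$\beta|_{[a_i,a_{i+1}]}$, with \emph{junctions} $a_0<\dots<a_n=a_0+L$, such that
\begin{equation}\label{eq:lengths}
\frac{L}{2n}\le\lambda_i:=a_{i+1}-a_i\le\frac{2L}{n}
\qquad\text{for } i=0,\dots,n-1.
\end{equation}
The \emph{discrete tangent-point energy} of $\beta\in\Cia$ is
\begin{equation}\label{eq:discrete}
\E^n_q(\beta):=\sum_{i\neq j}k_\beta(a_i,a_j)^q\lambda_i\lambda_j
\quad\text{if }\beta\in\B_n,\qquad
\E^n_q(\beta):=\infty\quad\text{otherwise},
\end{equation}
with $i,j$ running through $0,\dots,n-1$.\footnote{A curve in $\B_n$ is understood
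to come with its junctions. Our lower bounds hold for every admissible choice of
junctions. Hence all results also hold if $\E^n_q$ is defined as the infimum over
these choices.}

Recall that $\mathcal F_n$ \emph{$\Gamma$-converges} to $\mathcal F$ if two
conditions hold at every $\g$. First,
$\mathcal F(\g)\le\liminf_n\mathcal F_n(\g_n)$ whenever $\g_n\to\g$. Second,
$\limsup_n\mathcal F_n(b_n)\le\mathcal F(\g)$ for some \emph{recovery sequence}
$b_n\to\g$. For $q>2$ the following is the main theorem of \cite{LvdM}.

\begin{theorem}[$\Gamma$-limit for a fixed exponent]\label{thm:tp}
For every $q>0$ and $L>0$, the energies $\E^n_q$ $\Gamma$-converge to $\TP_q$ on
$(\Cia,\|\cdot\|_{C^1})$ as $n\to\infty$.
\end{theorem}

The usual consequence for almost minimizers follows.

\begin{corollary}[Almost minimizers for a fixed exponent]\label{cor:tp}
Let $\mathcal C$ be the set of curves in $\Cia$ of a given knot type. Suppose that
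$\g_n\in\mathcal C$ converge in $C^1$ to $\g\in\Cia$, and that
$\E^n_q(\g_n)\le\inf_{\mathcal C}\E^n_q+o(1)$. Then $\g$ lies in $\mathcal C$, it
minimizes $\TP_q$ there, and $\E^n_q(\g_n)\to\TP_q(\g)$.
\end{corollary}

Coupling the exponent to the number of biarcs leads to ropelength. On $\Ciaa$ this
is \cite[Theorem 1.3]{LvdM}.

\begin{theorem}[Ropelength as $\Gamma$-limit]\label{thm:rope}
The functionals $\rope_n:=L^{\frac{n-2}{n}}(\E^n_n)^{\frac1n}$ $\Gamma$-converge to
$\rope$ as $n\to\infty$, both on $(\Cia,\|\cdot\|_{C^1})$ and on
$(\Ciaa,\|\cdot\|_{C^1})$.
\end{theorem}

\begin{corollary}[Almost minimizers and ropelength]\label{cor:rope}
Corollary \ref{cor:tp} remains true with $\rope_n$ and $\rope$ in place of $\E^n_q$
and $\TP_q$, on $\Cia$ as well as on $\Ciaa$.
\end{corollary}

The only earlier proof of these theorems that we know is the one in \cite{LvdM}. It
follows the strategy developed for the M\"obius energy by Scholtes \cite{Sch} and
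Blatt \cite{Bl19}, and nearly all of its work lies in the recovery sequence. A curve
of finite energy is placed in $W^{2-1/q,q}$ by \cite{Bl13}. It is approximated there
by rescaled and reparametrized convolutions, along which $\TP_q$ is shown to converge.
These smooth curves are interpolated using Smutny's existence and convergence theory
for biarcs \cite{Smu}. A quantitative estimate controls the discretization error, and
a diagonal argument concludes.

We need none of these steps, because we choose the nodes to suit the curve. Each node
may move in a window of length $L/(4n)$, which is compatible with
\eqref{eq:lengths}. Averaged over the windows, the Riemann sum of a non-negative
integrand is at most $25$ times its integral. We apply this crude bound only to a part
of $k_\g^q$ with small integral, and the remaining part is continuous. It then suffices
to interpolate a curve that is merely $C^1$, and an explicit biarc does this. The error
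rate for $C^{1,1}$-curves in \cite[Theorem 3.1]{LvdM} is a separate result, which we
neither use nor reprove.

Several ingredients have earlier sources. The liminf inequality by Fatou's lemma and
the dilation that restores the length $L$ are taken from \cite{LvdM}. Biarcs with equal
tangent lengths are standard in geometric modelling; see \cite{RR}. Approximating
Lebesgue integrals by Riemann sums with random tags is a classical idea
\cite{KS,Pru}. Okamoto \cite{Oka} used independent, identically distributed nodes to
define random discretizations of O'Hara's energies, in an optimal transport topology.
What we add is the averaging argument as a way to construct recovery sequences for the
deterministic energies \eqref{eq:discrete}, together with a direct treatment of the
interpolation.

Section \ref{sec:biarcs} constructs the biarc curves, and Section \ref{sec:nodes}
selects the nodes. Theorem \ref{thm:tp} and Corollary \ref{cor:tp} are proved in Section
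\ref{sec:tp}, and Theorem \ref{thm:rope} and Corollary \ref{cor:rope} in Section
\ref{sec:rope}. Appendix \ref{app} proves a known formula for thickness, which is needed
only for ropelength.

\section{Biarcs and interpolating biarc curves}\label{sec:biarcs}

We first construct a biarc whose tangents deviate from its chord no more than the two
prescribed tangents do.

\begin{lemma}[Biarcs with tangents in a cap]\label{lem:biarc}
Let $p_1-p_0=de$ with $d>0$ and $e\in\Sp^2$. Let $c>0$, and suppose that $t_0,t_1$ lie
in the cap $C:=\{v\in\Sp^2:\langle v,e\rangle\ge c\}$. Then there is a biarc from $p_0$
to $p_1$ with initial tangent $t_0$ and final tangent $t_1$ whose unit tangents all lie
in $C$. Its length lies in $[d,d/c]$.
\end{lemma}

\begin{proof}
For $v,w\in C$, $x\in\R^3$ and $r>0$, round off the isosceles corner $x$, $x+rv$,
$x+rv+rw$. This gives a circular arc (a segment if $v=w$) from $x$ to $x+r(v+w)$ with end
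tangents $v$ and $w$. Its unit tangents are the vectors $y/|y|$ with $y$ on the segment
$[v,w]$. They lie in $C$, because $\langle y,e\rangle\ge c$ and $|y|\le1$.

Now write $\frac12(t_0+t_1)=\alpha e+z$ with $z\perp e$, and set
\[
u:=\sqrt{1-|z|^2}\;e-z\in\Sp^2 .
\]
Since $\alpha^2+|z|^2\le1$, we have $\langle u,e\rangle\ge\alpha\ge c$, so $u\in C$. The
vector $t_0+2u+t_1$ is a positive multiple of $e$. Hence
\[
p_1-p_0=r(t_0+u)+r(u+t_1)\qquad\text{for some }r>0,
\]
and the arcs for $(v,w)=(t_0,u)$ and $(v,w)=(u,t_1)$ form the required biarc. If it has
length $\lambda$ and unit tangent $T$, then
$d=\int_0^\lambda\langle T,e\rangle\in[c\lambda,\lambda]$.
\end{proof}

The nodes will be taken from the following windows.

\begin{definition}[Nodes and Riemann sums]\label{def:nodes}
For $n\ge2$ let
\[
h:=L/n,\qquad J_i:=[ih,\,ih+h/4],\qquad P_n:=J_0\times\dots\times J_{n-1}.
\]
For $S=(s_0,\dots,s_{n-1})\in P_n$ put $s_n:=s_0+L$ and $\ell_i:=s_{i+1}-s_i$, so that
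\begin{equation}\label{eq:gaps}
\tfrac34h\le\ell_i\le\tfrac54h .
\end{equation}
For a function $F$ defined off the diagonal of $\T^2$ set
\[
\Sigma(F,S):=\sum_{i\neq j}F(s_i,s_j)\,\ell_i\ell_j .
\]
\end{definition}

\begin{proposition}[Interpolation of $C^1$-curves]\label{prop:interp}
Let $\g\in\Cia$, and let $S^n\in P_n$ be arbitrary. For all large $n$ there are curves
$b_n\in\B_n\cap\Ciaa$ and numbers $\theta_n$ such that $b_n\to\g$ in $C^1$,
$\theta_n\to1$, and
\begin{equation}\label{eq:compare}
\E^n_q(b_n)\le\theta_n^{\,q+2}\,\Sigma(k_\g^q,S^n)\qquad\text{for all }q>0.
\end{equation}
\end{proposition}

\begin{proof}
Write $S^n=(s_0,\dots,s_{n-1})$. All terms $o(1)$ refer to $n\to\infty$ and are uniform
in the index $i$ and in the curve parameter.

\textbf{Step 1: Construction.} Write $\g(s_{i+1})-\g(s_i)=d_ie_i$ with $d_i>0$ and
$e_i\in\Sp^2$. Since $\g'$ is uniformly continuous, $d_ie_i=\ell_i(\g'(s_i)+o(1))$. Thus
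$d_i=(1+o(1))\ell_i$, and both $\g'(s_i)$ and $\g'(s_{i+1})$ equal $e_i+o(1)$. So Lemma
\ref{lem:biarc} applies with $c=1-o(1)$. It joins $(\g(s_i),\g'(s_i))$ to
$(\g(s_{i+1}),\g'(s_{i+1}))$ by a biarc of length $(1+o(1))\ell_i$, all of whose unit
tangents equal $e_i+o(1)=\g'(s_i)+o(1)$.

These $n$ biarcs form a closed $C^{1,1}$-curve of length $(1+o(1))L$. Dilate it by the
factor $\rho_n=1+o(1)$ that makes its length $L$. Let $b_n$ be the arclength
parametrization of the result, starting at $b_n(0)=\rho_n\g(s_0)$. Its junctions
$0=a_0<\dots<a_n=L$ satisfy
\begin{equation}\label{eq:data}
b_n(a_i)=\rho_n\g(s_i),\qquad b_n'(a_i)=\g'(s_i),\qquad\lambda_i=(1+o(1))\ell_i .
\end{equation}
By \eqref{eq:gaps}, condition \eqref{eq:lengths} holds for large $n$, so $b_n\in\B_n$.

\textbf{Step 2: Convergence and injectivity.} Summing the lengths in \eqref{eq:data} gives
$a_i=s_i+o(1)$. For $x\in[a_i,a_{i+1}]$ we therefore have $x=s_i+o(1)$, and so
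\[
b_n'(x)=\g'(s_i)+o(1)=\g'(x)+o(1).
\]
As $b_n(0)\to\g(0)$, it follows that $b_n\to\g$ in $C^1$.

Suppose that for infinitely many $n$ we had $b_n(x_n)=b_n(y_n)$ with $x_n\in[0,L]$ and
$0<y_n-x_n\le L/2$. Since $\g$ is injective, $x_n$ and $y_n$ would have a common limit $x$
along a subsequence. Then $0=\frac1{y_n-x_n}\int_{x_n}^{y_n}b_n'\to\g'(x)$, contrary to
$|\g'(x)|=1$. Hence $b_n\in\Ciaa$ for large $n$.

\textbf{Step 3: Energy.} By \eqref{eq:kernel} and \eqref{eq:data},
$k_{b_n}(a_i,a_j)=\rho_n^{-1}k_\g(s_i,s_j)$. So \eqref{eq:compare} holds with
$\theta_n:=\max\{\rho_n^{-1},\max_i\lambda_i/\ell_i\}$, which tends to $1$.
\end{proof}

\section{Riemann sums at well-chosen nodes are asymptotically bounded by the integral}
\label{sec:nodes}

The next lemma replaces the regularity theory for curves of finite energy. It assumes
nothing about the behaviour of the integrand near the diagonal except integrability.

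\begin{lemma}[Choice of nodes]\label{lem:nodes}
Let $F\ge0$ be integrable on $\T^2$ and continuous off the diagonal. Then there are
$S^n\in P_n$ with
\[
\limsup_{n\to\infty}\Sigma(F,S^n)\le\iint_{\T^2}F .
\]
\end{lemma}

\begin{proof}
The windows $J_i$ are disjoint in $\T$, so $\Sigma(F,\cdot)$ is continuous on the compact
box $P_n$. Let $S^n$ be a minimum point. For $m\in\N$ split $F=G_m+H_m$, where
\[
G_m(s,t):=\min\{F(s,t),\,m\dist_\T(s,t)\},\qquad G_m(s,s):=0 .
\]
Then $G_m$ is continuous on all of $\T^2$ and $0\le H_m\le F$. By dominated convergence,
$\iint H_m\to0$ as $m\to\infty$.

Fix $m$. Since $G_m$ is continuous and vanishes on the diagonal, $\Sigma(G_m,S)$ is an
ordinary Riemann sum. It tends to $\iint G_m\le\iint F$ as $n\to\infty$, uniformly in
$S\in P_n$.

For $i\neq j$, the mean of $H_m(s_i,s_j)$ over $S\in P_n$ is the mean of $H_m$ over
$J_i\times J_j$. These squares are disjoint, so \eqref{eq:gaps} gives
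\[
\frac1{|P_n|}\int_{P_n}\Sigma(H_m,S)\,dS
\le\Big(\frac{5h}4\Big)^2\sum_{i\neq j}\Big(\frac4h\Big)^2\iint_{J_i\times J_j}H_m
\le25\iint_{\T^2}H_m .
\]
The minimum of $\Sigma(F,\cdot)$ is at most its mean. Hence
\[
\limsup_{n\to\infty}\Sigma(F,S^n)\le\iint_{\T^2}F+25\iint_{\T^2}H_m .
\]
The left-hand side does not depend on $m$, and we let $m\to\infty$.
\end{proof}

\section{$\Gamma$-convergence to the tangent-point energy}\label{sec:tp}

\noindent\textbf{The two inequalities.} We fix $q>0$ and begin with the lower bound, for
which we follow \cite[Theorem 4.1]{LvdM}.

\begin{theorem}[Lower bound]\label{thm:liminf}
If $\g_n,\g\in\Cia$ and $\g_n\to\g$ in $C^1$, then
$\TP_q(\g)\le\liminf_{n\to\infty}\E^n_q(\g_n)$.
\end{theorem}

\begin{proof}
We may assume that the liminf is finite. Passing to a subsequence that realizes it, we may
also assume that $\g_n\in\B_n$. With the junctions $a_i$ of $\g_n$, define $f_n$ on the cell
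$[a_i,a_{i+1})\times[a_j,a_{j+1})$ to be $k_{\g_n}(a_i,a_j)$ if $i\neq j$, and $0$ if $i=j$.
Then $\E^n_q(\g_n)=\iint_{\T^2}f_n^q$.

Fix $s\neq t$ in $\T$. The junctions preceding $s$ and $t$ tend to $s$ and $t$ by
\eqref{eq:lengths}, and in particular they differ for large $n$. Since $\g_n\to\g$ in $C^1$
and $\g(s)\neq\g(t)$, formula \eqref{eq:kernel} yields
\begin{equation}\label{eq:pointwise}
f_n(s,t)\to k_\g(s,t).
\end{equation}
Fatou's lemma gives the claim.
\end{proof}

\begin{theorem}[Recovery sequence]\label{thm:limsup}
For every $\g\in\Cia$ there are $b_n\in\Cia$ with $b_n\to\g$ in $C^1$ and
$\limsup_{n\to\infty}\E^n_q(b_n)\le\TP_q(\g)$.
\end{theorem}

\begin{proof}
If $\TP_q(\g)=\infty$, take $b_n=\g$. Otherwise choose $S^n$ by Lemma \ref{lem:nodes} for
$F=k_\g^q$. Take $b_n$ from Proposition \ref{prop:interp}, with $b_n:=\g$ for the finitely
many remaining $n$. By \eqref{eq:compare},
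\[
\limsup_{n\to\infty}\E^n_q(b_n)
\le\limsup_{n\to\infty}\theta_n^{\,q+2}\,\Sigma(k_\g^q,S^n)\le\TP_q(\g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tp}]
Combine Theorems \ref{thm:liminf} and \ref{thm:limsup}.
\end{proof}

\noindent\textbf{Almost minimizers.} For the corollaries only, we use the standard fact that
every curve in $\Cia$ has a $C^1$-neighbourhood of curves of the same knot type \cite{Rei}.

\begin{proof}[Proof of Corollary \ref{cor:tp}]
By this fact $\g\in\mathcal C$, and a recovery sequence $(b_n)$ for any $\zeta\in\mathcal C$
eventually lies in $\mathcal C$. Thus
\[
\TP_q(\g)\le\liminf_{n\to\infty}\E^n_q(\g_n)\le\limsup_{n\to\infty}\E^n_q(\g_n)
\le\limsup_{n\to\infty}\E^n_q(b_n)\le\TP_q(\zeta).
\]
So $\g$ is a minimizer, and the choice $\zeta=\g$ gives the convergence of the energies.
\end{proof}

\section{$\Gamma$-convergence to ropelength}\label{sec:rope}

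Here no averaging is needed. A single term of \eqref{eq:discrete} gives the lower bound, and
any choice of nodes gives the upper bound.

\begin{proof}[Proof of Theorem \ref{thm:rope}]
Let $\g\in\Cia$ and $K:=\sup_{s\neq t}k_\g(s,t)$. Lemma \ref{lem:thickness} below states that
$\rope(\g)=LK$.

Let $\g_n\to\g$ in $\Cia$. As in the proof of Theorem \ref{thm:liminf}, we may assume that
$\g_n\in\B_n$, and we define $f_n$ as there. For fixed $s\neq t$, keep only the cell that
contains $(s,t)$. Then \eqref{eq:lengths} and \eqref{eq:pointwise} give
\[
\rope_n(\g_n)\ge L^{\frac{n-2}n}\Big(\frac L{2n}\Big)^{\frac2n}f_n(s,t)
\longrightarrow L\,k_\g(s,t).
\]
Taking the supremum over $s\neq t$ yields $\liminf_n\rope_n(\g_n)\ge LK$.

For the recovery sequence, apply Proposition \ref{prop:interp} to arbitrary $S^n\in P_n$.
Since $\Sigma(k_\g^n,S^n)\le K^nL^2$, inequality \eqref{eq:compare} with $q=n$ gives
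\[
\rope_n(b_n)\le\theta_n^{\,1+\frac2n}LK\longrightarrow LK .
\]
The curves $b_n$ lie in $\Ciaa$, so the theorem follows on both spaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rope}]
Repeat the proof of Corollary \ref{cor:tp}, using Theorem \ref{thm:rope}.
\end{proof}

\appendix
\section{Thickness and the tangent-point radius}\label{app}

The following formula is known; see \cite{GM} and \cite{SchvdM}. We include a proof for
$C^1$-curves to keep the paper self-contained.

\begin{lemma}\label{lem:thickness}
Every $\g\in\Cia$ satisfies $1/\triangle[\g]=K:=\sup_{s\neq t}k_\g(s,t)$.
\end{lemma}

\begin{proof}
The formula
\[
\frac1{R(x,y,z)}=\frac{2\,|(x-y)\times(z-y)|}{|x-y|\,|z-y|\,|x-z|}
\]
shows that $1/R(\g(s),\g(t),\g(\tau))\to k_\g(s,t)$ as $\tau\to t$. Hence
$K\le1/\triangle[\g]$.

If this inequality were strict, three distinct points of $\g$ would lie on a circle with
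centre $z$ and radius $r$, where $rK<1$. Let $s$ be a minimum point of $g:=|\g-z|^2$ on $\T$.
The three parameters cut $\T$ into three closed arcs, one of which contains $s$. Let $I$ be the
union of the other two. Then $g=r^2$ at both endpoints of $I$ and at an interior point. So
$g|_I$ attains its minimum at an interior point $t$, and $t\neq s$.

At this point $|z-\g(t)|\le r$ and $z-\g(t)\perp\g'(t)$. With $v:=\g(s)-\g(t)\neq0$ we obtain
\[
g(s)-g(t)=|v|^2-2\langle v,z-\g(t)\rangle\ge|v|^2-2r\,|v\times\g'(t)|\ge(1-rK)|v|^2>0 .
\]
This contradicts the choice of $s$.
\end{proof}

\end{document}
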